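\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\title{\sf A short proof of the monotonicity and rigidity\\
of the $\cW$-entropy on $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwada and Li proved that the $\cW$-entropy does not increase along heat
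flows on $\RCD(0,N)$ spaces, and that its right upper derivative can vanish
only for the flow starting from a Dirac mass at the vertex of a cone.
We give a short proof of their theorem in full generality.
One integration of the evolution variational inequality shows both that the
initial measure is a Dirac mass and that the space is a volume cone.
The Li--Yau inequality, heat kernel asymptotics and the Laplacian of the
distance function are no longer needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Perelman's $\cW$-entropy \cite{Perelman} is monotone along the Ricci flow and
is stationary only on shrinking solitons. Ni \cite{Ni} found a counterpart for
the heat equation on a fixed manifold of non-negative Ricci curvature, and
X.-D.~Li \cite{Li} extended it to weighted manifolds. In terms of the relative
entropy $\Ent$ and the Fisher information $I$, this functional is, up to an
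additive constant,
\begin{equation}\label{eq:W}
\cW(\mu,t):=tI(\mu)-\Ent(\mu)-\frac N2\log t .
\end{equation}
In the smooth setting one computes its derivative along the heat flow by
Bochner's formula, and the model for rigidity is Euclidean space.

On $\RCD(0,N)$ spaces, monotonicity was obtained in the compact case by Jiang
and Zhang \cite{JZ}. The complete result is due to Kuwada and Li
\cite[Theorems~3.3 and~4.1]{KL}. For every initial measure $\mu$ of finite
second moment, $\cW(P_t\mu,t)$ is non-increasing along the heat flow $P_t\mu$.
If its right upper derivative vanishes at a single time, then the space is a
cone and $\mu$ is the Dirac mass at the vertex. We reprove both assertions,
with no additional hypothesis, as Theorems~\ref{thm:mono} and~\ref{thm:rigid}.

Most of the work lies in the rigidity. By the theorem of De~Philippis and Gigli
that volume cones are metric cones \cite{DPG}, the task is to show that
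\begin{equation}\label{eq:goal}
\mu=\delta_{x_0}
\quad\text{and}\quad
\m(B_r(x_0))=Cr^N\ \text{ for all } r>0,
\end{equation}
for some point $x_0$ and some $C>0$. The proof in \cite{KL} first passes to
Dirac initial data by the convexity of $I$, and obtains equality in the Li--Yau
inequality. Sharp Gaussian bounds, Varadhan's asymptotics and cut-off functions
with bounded Laplacian turn this into $\Delta d(x_0,\cdot)^2=2N$, from which
the volume of balls is computed. The heat kernel is then identified by means of
the Hopf--Lax semigroup, and the equality case of the convexity of $I$ finally
shows that $\mu$ is Dirac. Brena \cite{Brena} later established the entropy
formula through second order calculus, and reproved the theorem for Dirac
initial data. His rigidity argument also goes through the Li--Yau inequality,
short time asymptotics, the Laplacian comparison and \cite{DPG}. See
\cite{LZ} for further entropy formulas on $\RCD$ spaces.

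We replace this chain by a single inequality. The hypothesis gives
$I(P_t\mu)=N/(2t)$ for small $t$. The entropy along the flow is then explicit,
so the dimensional evolution variational inequality of \cite{EKS} can be
integrated. The outcome is
\begin{equation}\label{eq:intro-key}
\Ent(P_t\mu)+\frac N2\le \Ent(\nu)+\frac{W_2(\mu,\nu)^2}{4t}
\qquad\text{for every }\nu .
\end{equation}
The two halves of \eqref{eq:goal} come from two choices of $\nu$.
The choice $\nu=P_t\mu$ shows that moving mass by the heat kernel is an optimal
transport from $\mu$ to $P_t\mu$. The heat kernel exchanges mass between any
two points of $\supp\mu$, which an optimal transport never does. Hence
$\mu=\delta_{x_0}$. The choice of a Gaussian centered at $x_0$ makes
\eqref{eq:intro-key} the reverse of Jensen's inequality. Hence
$\int\e^{-d(x_0,\cdot)^2/(4t)}\,\d\m$ is a multiple of $t^{N/2}$, and this
determines the volume of balls. No differential calculus on the underlying
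space is involved. As in \cite{KL,Brena}, we quote \cite{DPG} for the passage
from \eqref{eq:goal} to the cone structure; see Remark~\ref{rem:DPG}.

Several ingredients come from earlier work. Our proof of monotonicity is a
streamlined form of the one in \cite{KL}, which differentiates the space-time
Wasserstein control following an idea of Topping \cite{Topping}. We optimize
the free parameter in their estimate for $I$. This gives the analogue of the
Blachman--Stam inequality \cite{Stam,Blachman} with one Gaussian summand, and
one computation then yields both the monotonicity and the identity
$I(P_t\mu)=N/(2t)$ in the equality case. Recovering volumes from Gaussian
integrals is also a step in \cite{KL}. The closest precedent for
\eqref{eq:intro-key} is the work of Kitabeppu \cite[Section~3]{Kitabeppu}, who
integrates the same evolution variational inequality from a Dirac mass to prove
Shannon's inequality. That paper, which makes use of the Laplacian comparison,
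also contains a cone rigidity theorem for Shannon's inequality. Our
contribution is the direct deduction of both parts of \eqref{eq:goal} from
\eqref{eq:intro-key}, for an arbitrary initial measure.

Section~\ref{sec:frame} lists the results we quote, all of which predate
\cite{KL}. Sections~\ref{sec:mono} and~\ref{sec:rigid} contain the proofs of
monotonicity and of rigidity. Two by-products are recorded in
Section~\ref{sec:related}.

\section{Framework}
\label{sec:frame}

Throughout, $N\in[1,\infty)$ and $(X,d,\m)$ is an $\RCD(0,N)$ space, that is,
an infinitesimally Hilbertian $\mathsf{CD}(0,N)$ space. The metric space is
complete, separable and geodesic, and every ball has positive finite measure.
By the Bishop--Gromov inequality, the volume of balls grows at most
polynomially.

We write $(\cP_2(X),W_2)$ for the $L^2$-Wasserstein space. For
$\mu=\rho\m\in\cP_2(X)$, set
\[
\Ent(\mu):=\int_X\rho\log\rho\,\d\m\in(-\infty,\infty],
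\qquad
I(\mu):=4\int_X|D\sqrt\rho|^2\,\d\m ,
\]
where $|D\cdot|$ is the minimal weak upper gradient. Both are $\infty$ if
$\mu\not\ll\m$, and $I(\mu)=\infty$ if $\sqrt\rho\notin W^{1,2}(X)$.
The $\cW$-entropy is defined by \eqref{eq:W} for $t>0$ and $\mu$ in
$\cD(\Ent):=\{\mu\in\cP_2(X)\mid\Ent(\mu)<\infty\}$.

The heat flow $(P_t)_{t\ge0}$ is a semigroup on $\cP_2(X)$. Each curve
$t\mapsto P_t\mu$ is continuous on $[0,\infty)$ and locally absolutely
continuous on $(0,\infty)$, and it lies in $\cD(\Ent)$ for $t>0$.
We use four standard properties.

\begin{itemize}
\item[(H1)] \emph{Evolution variational inequality} \cite[Theorem~3.17]{EKS}.
For $\mu\in\cP_2(X)$, $\nu\in\cD(\Ent)$ and a.e.\ $t>0$,
\begin{equation}\label{eq:EVI}
\frac12\frac{\d}{\d t}W_2(P_t\mu,\nu)^2
\le N\left(1-\exp\frac{\Ent(P_t\mu)-\Ent(\nu)}{N}\right).
\end{equation}

\item[(H2)] \emph{Space-time control}, a consequence of (H1)
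\cite[Theorem~2.19]{EKS}; see also \cite{Kuwada}.
For $\mu,\nu\in\cP_2(X)$ and $s,t\ge0$,
\begin{equation}\label{eq:control}
W_2(P_s\mu,P_t\nu)^2\le W_2(\mu,\nu)^2+2N(\sqrt t-\sqrt s)^2 .
\end{equation}

\item[(H3)] \emph{Slope and dissipation of the entropy}
\cite[Theorem~9.3]{AGS2}, \cite[Theorem~2.4.9]{AGS}.
For $\mu\in\cD(\Ent)$, the number $\sqrt{I(\mu)}$ is the least $L\ge0$ such that
\begin{equation}\label{eq:slope}
\Ent(\mu)-\Ent(\nu)\le L\,W_2(\mu,\nu)\quad\text{for all }\nu\in\cD(\Ent),
\end{equation}
and it is $\infty$ if there is no such $L$. Moreover, for $t>0$,
\begin{equation}\label{eq:diss}
\Ent(\mu)-\Ent(P_t\mu)=\int_0^tI(P_r\mu)\,\d r .
\end{equation}

\item[(H4)] \emph{Linearity and positivity} \cite[Section~7]{AGMR}, \cite{JLZ}.
For $t>0$ we have $P_t\mu=\int_XP_t\delta_x\,\mu(\d x)$, and
$\supp P_t\delta_x=X$ for every $x\in X$.
\end{itemize}

We also need two textbook facts. First, the support of a $W_2$-optimal coupling
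is cyclically monotone \cite[Theorem~6.1.4]{AGS}. In particular, any two of its
points $(x,y)$ and $(x',y')$ satisfy
\begin{equation}\label{eq:cyc}
d(x,y)^2+d(x',y')^2\le d(x,y')^2+d(x',y)^2 .
\end{equation}
Second, two measures on $[0,\infty)$ coincide if their Laplace transforms are
finite and equal on a half-line $(\lambda_0,\infty)$ \cite[Section~XIII.1]{Feller}.

Finally, the $(0,N-1)$-cone over a metric measure space $(Y,d_Y,\m_Y)$ is
$[0,\infty)\times Y$ with $\{0\}\times Y$ collapsed to a point, the vertex.
Its measure is $r^{N-1}\d r\otimes\m_Y$, and the squared distance from $(r,y)$
to $(s,z)$ is $r^2+s^2-2rs\cos(d_Y(y,z)\wedge\pi)$.

\begin{Thm}[{Global case of \cite[Theorem~1.1]{DPG}}]\label{thm:DPG}
Let $x_0\in X$ and $C>0$ satisfy $\m(B_r(x_0))=Cr^N$ for all $r>0$.
\begin{itemize}
\item[\rm(i)] For $N\ge2$, the space is a $(0,N-1)$-cone with vertex $x_0$,
whose base is an $\RCD^*(N-2,N-1)$ space (possibly a point).
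\item[\rm(ii)] For $N<2$, there is an isometry of $X$ onto $\R$ or $[0,\infty)$
which sends $x_0$ to $0$ and $\m$ to a constant multiple of $|x|^{N-1}\d x$.
\end{itemize}
\end{Thm}

The constant factor in (ii) is left implicit in \cite{KL}. Multiplying $\m$ by
a constant only adds a constant to $\cW$.

\section{Monotonicity of the $\cW$-entropy}
\label{sec:mono}

We first identify the speed of the heat flow at every time. This is a general
property of evolution variational inequalities (see \cite{MS}), and we include
the short proof.

\begin{Lem}\label{lem:speed}
For $\mu\in\cD(\Ent)$ we have
$\lim_{t\downarrow0}W_2(\mu,P_t\mu)/t=\sqrt{I(\mu)}$ in $[0,\infty]$.
\end{Lem}

\begin{proof}
Put $w(t):=W_2(\mu,P_t\mu)$. Since $\e^\theta\ge1+\theta$, the right hand side
of \eqref{eq:EVI} is at most $\Ent(\nu)-\Ent(P_t\mu)$. If $I(\mu)<\infty$, the
choice $\nu=\mu$ and \eqref{eq:slope} give $ww'\le\sqrt{I(\mu)}\,w$ a.e.
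As $w'=0$ a.e.\ on $\{w=0\}$, it follows that $w(t)\le t\sqrt{I(\mu)}$.

For the opposite bound, let $\nu\in\cD(\Ent)$ and integrate over $(0,t)$.
The entropy does not increase along the flow, so
\[
t\bigl(\Ent(P_t\mu)-\Ent(\nu)\bigr)
\le\frac{W_2(\mu,\nu)^2-W_2(P_t\mu,\nu)^2}{2}
\le W_2(\mu,\nu)\,w(t).
\]
The last step uses $p^2-q^2\le2p(p-q)$ and the triangle inequality.
By \eqref{eq:diss}, $\Ent(P_t\mu)\to\Ent(\mu)$ as $t\downarrow0$. Thus
$L:=\varliminf_{t\downarrow0}w(t)/t$, if finite, satisfies \eqref{eq:slope}.
Hence $L\ge\sqrt{I(\mu)}$.
\end{proof}

\begin{Prop}\label{prop:I}
Let $\mu\in\cP_2(X)$ and $t>0$.
\begin{itemize}
\item[\rm(i)] $I(P_t\mu)\le N/(2t)$.
\item[\rm(ii)] If $\mu\in\cD(\Ent)$ and $a:=2I(\mu)/N<\infty$, then
$\displaystyle I(P_t\mu)\le\frac N2\cdot\frac{a}{1+at}$.
\item[\rm(iii)] If $I(P_t\mu)=N/(2t)$, then $I(P_s\mu)=N/(2s)$ for all
$s\in(0,t]$.
\end{itemize}
\end{Prop}

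\begin{proof}
(i) By \eqref{eq:control},
$W_2(P_t\mu,P_{t+\eps}\mu)^2\le2N(\sqrt{t+\eps}-\sqrt t)^2$.
Divide by $\eps^2$, let $\eps\downarrow0$ and use Lemma~\ref{lem:speed}.

(ii) Apply \eqref{eq:control} to the measures $\mu$ and $P_\eps\mu$, with the
times $t$ and $(1+a\eps)t$:
\[
W_2(P_t\mu,P_{t+(1+at)\eps}\mu)^2
\le W_2(\mu,P_\eps\mu)^2+2Nt\bigl(\sqrt{1+a\eps}-1\bigr)^2 .
\]
The same passage to the limit gives
$(1+at)^2I(P_t\mu)\le I(\mu)+\frac N2a^2t=\frac N2a(1+at)$.

(iii) Let $0<s<t$ and $a:=2I(P_s\mu)/N$, so that $a\le1/s$ by (i). Applying
(ii) to $P_s\mu$ gives $1/t\le a/(1+a(t-s))$, which means $a\ge1/s$.
\end{proof}

\begin{Thm}\label{thm:mono}
Let $\mu\in\cP_2(X)$ and $t'\ge0$. The function $t\mapsto\cW(P_t\mu,t+t')$ is
non-increasing on $(0,\infty)$. When $\mu\in\cD(\Ent)$ and $t'>0$, it is
non-increasing on $[0,\infty)$.
\end{Thm}

\begin{proof}
Fix $s$ in the interval concerned, and put $\nu:=P_s\mu\in\cD(\Ent)$ and
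$\tau:=s+t'>0$. We compare the values at $s$ and at $s+h$, where $h>0$.
We may assume $a:=2I(\nu)/N<\infty$, since otherwise $\cW(\nu,\tau)=\infty$.
Let $j(r):=a/(1+ar)$, so that $j'=-j^2$. By \eqref{eq:diss} and
Proposition~\ref{prop:I}~(ii),
\begin{align}
\cW(P_h\nu,\tau+h)-\cW(\nu,\tau)
&=\Bigl[(\tau+r)I(P_r\nu)\Bigr]_{r=0}^{r=h}
+\int_0^h\Bigl(I(P_r\nu)-\frac{N}{2(\tau+r)}\Bigr)\d r \notag\\
&\le\frac N2\int_0^h
\Bigl(\frac{\d}{\d r}\bigl((\tau+r)j(r)\bigr)+j(r)-\frac1{\tau+r}\Bigr)\d r
\notag\\
&=-\frac N2\int_0^h\frac{\bigl(1-(\tau+r)j(r)\bigr)^2}{\tau+r}\,\d r .
\label{eq:deficit}
\end{align}
The last expression is non-positive.
\end{proof}

\section{Rigidity of the $\cW$-entropy}
\label{sec:rigid}

We now treat the case of equality.

\begin{Thm}\label{thm:rigid}
Let $\mu\in\cP_2(X)$ and $t_*>0$ satisfy
\begin{equation}\label{eq:hyp}
\varlimsup_{t\downarrow t_*}
\frac{\cW(P_t\mu,t)-\cW(P_{t_*}\mu,t_*)}{t-t_*}=0 .
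\end{equation}
Then $\mu$ is a Dirac mass $\delta_{x_0}$, and $(X,d,\m,x_0)$ has the form
described in Theorem~\ref{thm:DPG}~{\rm(i)} if $N\ge2$, and in
Theorem~\ref{thm:DPG}~{\rm(ii)} if $N<2$. Conversely, whenever $(X,d,\m,x_0)$
has this form, $t\mapsto\cW(P_t\delta_{x_0},t)$ is constant on $(0,\infty)$.
\end{Thm}

The proof rests on two lemmas. The first contains \eqref{eq:intro-key}.

\begin{Lem}\label{lem:key}
Let $E(r)=b-\frac N2\log r$ with $b\in\R$. Suppose that $\mu\in\cP_2(X)$ and
$t>0$ satisfy $\Ent(P_r\mu)\ge E(r)$ for all $r\in(0,t]$. Then, for every
$\nu\in\cD(\Ent)$,
\begin{equation}\label{eq:key}
E(t)+\frac N2+\frac{W_2(P_t\mu,\nu)^2}{4t}
\le\Ent(\nu)+\frac{W_2(\mu,\nu)^2}{4t}.
\end{equation}
\end{Lem}

\begin{proof}
Put $\theta:=(E(t)-\Ent(\nu))/N$. At a time $r\in(0,t]$, the exponential in
\eqref{eq:EVI} is at least $\e^\theta\sqrt{t/r}$. Integrating over $(\eps,t)$
and letting $\eps\downarrow0$, we obtain
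\[
W_2(P_t\mu,\nu)^2-W_2(\mu,\nu)^2
\le2Nt-4Nt\,\e^\theta\le-2Nt-4Nt\,\theta .
\]
Division by $4t$ gives \eqref{eq:key}.
\end{proof}

\begin{Lem}\label{lem:Dirac}
For $\mu\in\cP_2(X)$ and $t>0$ we have $W_2(\mu,P_t\mu)^2\le2Nt$.
If equality holds, then $\mu$ is a Dirac mass.
\end{Lem}

\begin{proof}
By (H4), $\pi(\d x\,\d y):=\mu(\d x)\,P_t\delta_x(\d y)$ is a coupling of $\mu$
and $P_t\mu$, and its support is $\supp\mu\times X$. By \eqref{eq:control} with
$s=0$,
\[
W_2(\mu,P_t\mu)^2\le\int_{X\times X}d^2\,\d\pi
=\int_XW_2(\delta_x,P_t\delta_x)^2\,\mu(\d x)\le2Nt .
\]
In the case of equality, $\pi$ is optimal. For $x,x'\in\supp\mu$, both $(x,x')$
and $(x',x)$ belong to $\supp\pi$, so \eqref{eq:cyc} gives $2d(x,x')^2\le0$.
\end{proof}

Given $x_0\in X$ and $t>0$, define the Gaussian measure $\gamma_t$ by
\[
Z(t):=\int_X\e^{-d(x_0,\cdot)^2/(4t)}\,\d\m,
\qquad
\gamma_t:=\frac{1}{Z(t)}\,\e^{-d(x_0,\cdot)^2/(4t)}\,\m .
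\]
Polynomial volume growth ensures that $Z(t)<\infty$ and $\gamma_t\in\cD(\Ent)$.
Gibbs' variational principle states that, for $\nu\in\cD(\Ent)$,
\begin{equation}\label{eq:Gibbs}
-\log Z(t)\le\Ent(\nu)+\frac{W_2(\delta_{x_0},\nu)^2}{4t},
\quad\text{with equality for }\nu=\gamma_t .
\end{equation}
Indeed, $W_2(\delta_{x_0},\nu)^2=\int_Xd(x_0,\cdot)^2\,\d\nu$, so the right hand
side minus the left hand side equals $\int_X\log(\d\nu/\d\gamma_t)\,\d\nu$.
This is non-negative by Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\emph{Step 1: the entropy.}
Let $a:=2I(P_{t_*}\mu)/N$, which is finite by Proposition~\ref{prop:I}~(i).
Take $\nu=P_{t_*}\mu$ and $\tau=t_*$ in \eqref{eq:deficit}, divide by $h$ and
let $h\downarrow0$. By \eqref{eq:hyp},
\[
0\le-\frac{N}{2t_*}(1-at_*)^2 .
\]
Hence $a=1/t_*$, and Proposition~\ref{prop:I}~(iii) gives $I(P_t\mu)=N/(2t)$ on
$(0,t_*]$. By \eqref{eq:diss}, applied from positive starting times, there is
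$b\in\R$ such that
\[
\Ent(P_t\mu)=E(t):=b-\frac N2\log t\qquad\text{for }t\in(0,t_*].
\]
Thus \eqref{eq:key} holds for every $t\in(0,t_*]$.

\medskip
\emph{Step 2: the initial measure.}
With $\nu=P_t\mu$, \eqref{eq:key} reads $W_2(\mu,P_t\mu)^2\ge2Nt$.
By Lemma~\ref{lem:Dirac}, this is an equality and $\mu=\delta_{x_0}$ for some
$x_0\in X$.

\medskip
\emph{Step 3: the volume of balls.}
With $\nu=\gamma_t$, the right hand side of \eqref{eq:key} equals $-\log Z(t)$.
Combining this with \eqref{eq:Gibbs} for $\nu=P_t\mu$, we get
\[
E(t)+\frac N2\le-\log Z(t)
\le\Ent(P_t\mu)+\frac{W_2(\mu,P_t\mu)^2}{4t}=E(t)+\frac N2 .
\]
So $Z(t)$ is a constant multiple of $t^{N/2}$ on $(0,t_*]$. Now
$\lambda\mapsto Z(1/(4\lambda))$ is the Laplace transform of the image of $\m$
under $d(x_0,\cdot)^2$, while $\Gamma(N/2)\lambda^{-N/2}$ is that of
$u^{N/2-1}\d u$. These two measures are therefore proportional. This proves
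\eqref{eq:goal}, and Theorem~\ref{thm:DPG} gives the form of the space.

\medskip
\emph{Step 4: the converse.}
Each of the listed spaces satisfies \eqref{eq:goal} with $\mu:=\delta_{x_0}$,
and we use nothing else. For all $t>0$ it gives $Z(t)=Z(1)t^{N/2}$ and
$W_2(\mu,\gamma_t)^2=4t^2Z'(t)/Z(t)=2Nt$. Put $E(t):=-\log Z(t)-N/2$.
By \eqref{eq:Gibbs} and Lemma~\ref{lem:Dirac},
\[
\Ent(P_t\mu)\ge E(t)=\Ent(\gamma_t)\qquad\text{for all }t>0 .
\]
Lemma~\ref{lem:key} with $\nu=\gamma_t$ now gives $W_2(P_t\mu,\gamma_t)=0$.
Hence $\Ent(P_t\mu)=E(t)$, and \eqref{eq:diss} shows that $I(P_t\mu)=N/(2t)$ for
a.e.\ $t>0$. By Proposition~\ref{prop:I}~(iii), this holds for every $t>0$.
Therefore $\cW(P_t\mu,t)=N+\log Z(1)$ for all $t>0$.
\end{proof}

\begin{Rem}\label{rem:DPG}
The argument proves the equivalence of \eqref{eq:hyp} and \eqref{eq:goal}
without Theorem~\ref{thm:DPG}. That theorem enters only to describe the spaces
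satisfying \eqref{eq:goal}. In view of Step~4, it follows in turn from
Theorem~\ref{thm:rigid}, so any proof of the latter must quote it or in effect
reprove it.
\end{Rem}

\section{Related results}
\label{sec:related}

Two other known statements follow at once. The first is
\cite[Propositions~4.10 and~5.1]{KL}: in the rigid case the heat flow is
Gaussian and traces a Wasserstein geodesic.

\begin{Prop}
Under \eqref{eq:hyp}, we have $P_t\mu=\gamma_t$ for $t>0$, and
$W_2(P_s\mu,P_t\mu)=\sqrt{2N}(\sqrt t-\sqrt s)$ for $0\le s\le t$.
\end{Prop}

\begin{proof}
Step~4 above gives $P_t\mu=\gamma_t$ and $W_2(\mu,P_t\mu)=\sqrt{2Nt}$.
The lower bound on $W_2(P_s\mu,P_t\mu)$ is then the triangle inequality, and
the upper bound is \eqref{eq:control}.
\end{proof}

The second is the concavity of the entropy power. It is due to Costa
\cite{Costa} on $\R^N$. See \cite{CCG} for gradient flows of smooth
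$(0,N)$-convex functions and \cite{LZ} for $\RCD$ spaces.

\begin{Prop}
For every $\mu\in\cP_2(X)$, the function
$\mathcal N(t):=\exp(-2\Ent(P_t\mu)/N)$ is concave on $(0,\infty)$.
\end{Prop}

\begin{proof}
Write $a_s:=2I(P_s\mu)/N$. By \eqref{eq:diss}, $\mathcal N$ is locally
absolutely continuous, with $\mathcal N'(s)=a_s\mathcal N(s)$ a.e.
For $s,h>0$, Proposition~\ref{prop:I}~(ii) gives $a_{s+h}\le a_s/(1+a_sh)$.
Integrating in $h$ yields $\mathcal N(s+h)\le(1+a_sh)\mathcal N(s)$.
The product of these two bounds shows that $a_s\mathcal N(s)$ is non-increasing.
\end{proof}

\end{document}
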